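\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bt}{\mathbf t}
\newcommand{\bm}{\mathbf m}
\newcommand{\la}{\lessapprox}

\title[Spherical Dirichlet kernel]{Almost everywhere growth of\\ the spherical Dirichlet kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size of $\sum_{|k|\le R}e^{2\pi i k\cdot\alpha}$ for almost every $\alpha\in\T^d$. The expected bound is $R^{(d-1)/2+\epsilon}$, while Nov\'ak's classical bound is $R^{d/2+\epsilon}$. We gain a power of $R$ over the latter in every dimension. We also prove the bound $R^{(d-1)/2+10/\sqrt d+\epsilon}$, so the expected exponent is correct up to an error which tends to zero as $d\to\infty$. In contrast, the maximal estimate behind this result fails for a smooth convex body of positive curvature.
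\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, $\T^d=\R^d/\Z^d$ and $e(x)=e^{2\pi ix}$. We consider
\[
D_R(\alpha)=\sum_{k\in\Z^d,\ |k|\le R}e(k\cdot\alpha).
\]
This is the kernel of the spherical partial sum operator $S_R$ and the spectral function of the flat torus. In number theory its estimation is the problem of lattice points with weights.

For fixed $\alpha\ne0$, Landau's method gives $D_R(\alpha)=O(R^{d-2+2/(d+1)})$. When $d\ge5$, the order $R^{d-2}$ occurs at rational points (see the account in \cite{KN}). A typical $\alpha$ behaves much better. To measure this, we set
\[
\gamma_d=\inf\{\gamma:\ D_R(\alpha)=O(R^\gamma)\text{ as $R\to\infty$ for almost every }\alpha\}.
\]
It is known that
\begin{equation}\label{known}
\frac{d-1}2\le\gamma_d\le\frac d2 .
\end{equation}
The upper bound is due to Nov\'ak \cite{N1,N2}. The lower bound is a case of a theorem of Jakobson and Polterovich \cite{JP}. For almost every $\alpha$, the exponent $(d-1)/2$ is correct in mean square over $R$, up to logarithms; Lapointe, Polterovich and Safarov \cite{LPS} proved this on every compact manifold. The expected answer to Nov\'ak's problem is therefore the following.

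\begin{conj}\label{conj}
$\gamma_d=(d-1)/2$.
\end{conj}

The difficulty is that the radii at which $D_R(\alpha)$ is large depend on $\alpha$. Second moments cannot exclude such radii, and they lead to the exponent $d/2$. Exponential sum estimates do better for $d=2,3$. For $d\ge4$ we know of no established improvement of \eqref{known}; see, however, the end of Section 1.1.

In this paper we use higher moments, after removing the part of $D_R$ which comes from very good rational approximations. Let
\[
\delta_d=\min\Big\{\frac12-\frac1{128},\ \frac{10}{\sqrt d}\Big\}.
\]

\begin{thm}\label{main}
For every $d\ge2$ we have $\gamma_d\le\frac{d-1}2+\delta_d$.
\end{thm}

Thus Nov\'ak's exponent is not optimal in any dimension, and $\gamma_d-\frac{d-1}2\to0$ as $d\to\infty$. This falls short of Conjecture \ref{conj}, which we do not prove for any fixed $d$. The constants have not been optimized.

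\subsection{Maximal estimates}
Theorem \ref{main} follows from the next estimate by summing over dyadic $T$.

\begin{thm}\label{max}
Let $d\ge2$ and $\epsilon>0$. For $T\ge1$,
\[
\Big\|\sup_{R\le T}|D_R|\Big\|_{L^1(\T^d)}\le C_{d,\epsilon}\,T^{\frac{d-1}2+\delta_d+\epsilon}.
\]
\end{thm}

By convolution, $S_R\mu(x)=O(R^{(d-1)/2+\delta_d+\epsilon})$ almost everywhere for every finite measure $\mu$.

We write $D_R$ as an integral of a product of $d$ theta functions. Averaging over the coordinates of $\alpha$ separately, as in the metric work of Jarn\'ik and Nov\'ak, turns the $p$-th moment into an integral of $K^d$. Here $K$ is a $p$-fold correlation of one-dimensional theta functions. The main step is an inverse theorem: if $K$ is not small, then the $2p$ denominators of certain rational approximations lie near a rational subspace of dimension at most $p$. Weyl differencing followed by the geometry of numbers is a method of Davenport, developed for theta series by G\"otze \cite{G}.

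Curvature alone does not give Theorem \ref{max}. For a convex body $\Omega$ let $D^\Omega_R(\alpha)=\sum_{k\in R\Omega\cap\Z^d}e(k\cdot\alpha)$.

\begin{thm}\label{body}
Let $d\ge4$. There is a convex body $\Omega\subset\R^d$, with $0$ in its interior and smooth boundary of positive curvature, such that
\[
\Big\|\sup_{R\le T}|D^\Omega_R|\Big\|_{L^1(\T^d)}\ge c_d\, T^{\frac d2-\frac3{2d}},\qquad T\ge1.
\]
\end{thm}

The excess over $(d-1)/2$ thus tends to $1/2$ for these bodies and to $0$ for the ball. The proof is in Appendix A.

Ashurov \cite{A} states that $S_Rf\to f$ almost everywhere for $f\in H^a_p(\T^d)$, $1<p\le2$, $a>(d-1)(\frac1p-\frac12)$. Applied to a Bessel kernel with $p$ near $1$, this would imply Conjecture \ref{conj}. The statement is obtained there by transplanting a theorem of Carbery and Soria from $\R^d$. We have not checked that paper, and we regard the conjecture as open for two reasons. Transplantation requires a global $L^p(\R^d)$ bound, whereas for $p\le\frac{2d}{d+1}$ the partial integrals of a Schwartz function need not lie in $L^p$. Also, the corresponding statement is false for the body in Theorem \ref{body} (see Appendix A). Nothing below uses \cite{A}.

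\subsection{Fourier series of radial functions}
For $\beta>-1$ and $a>0$, let $u_{\beta,a}$ be the periodization of $(a^2-|x|^2)_+^\beta$. For $d\ge4$, Kuratsubo and Nakai \cite{KN} proved almost everywhere convergence of its spherical partial sums when $\beta>-1/2$, which is the range where $u_{\beta,a}\in L^2$.

\begin{thm}\label{radial}
If $\beta>-1+\delta_d$, then $S_Ru_{\beta,a}\to u_{\beta,a}$ almost everywhere.
\end{thm}

In particular, every $\beta>-1$ is covered in all sufficiently large dimensions.

\section{Proof of Theorem \ref{max} and Theorem \ref{radial}}

Implicit constants may depend on $d$, on the even integer $p$ and on the exponent $\eta$ below. We write $A\la B$ if $A\le C_\epsilon T^\epsilon B$ for every $\epsilon>0$. The distance from $x\in\R$ to $\Z$ is $\|x\|$, and $\langle x\rangle=1+|x|$.

For a rational subspace $W\subset\R^m$, let $H(W)\ge1$ be the covolume of $W\cap\Z^m$ in $W$. We use two standard facts.
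\begin{itemize}
\item[(G1)] If the points of a lattice $\Lambda$ in a symmetric convex body $B$ span the ambient space, then $\#(B\cap\Lambda)\lesssim\operatorname{vol}B/\operatorname{covol}\Lambda$ \cite[Chapter 3]{TV}.
\item[(G2)] $H(W^\perp)=H(W)$, and the projection of $\Z^m$ to $W^\perp$ is a lattice of covolume $1/H(W)$. There are $O(H^m)$ subspaces with $H(W)\le H$ \cite{S}.
\end{itemize}

It suffices to treat $R^2=n$, where $n\in[T^2/4,T^2]$ is an integer and $T$ is large. For $|t|\le1$ put $\zeta=T^{-2}-it$ and $\omega=1/\zeta$. By Poisson summation,
\begin{equation}\label{theta}
\theta(t,a):=T^{-1/2}\sum_{k\in\Z}e^{-\pi\zeta k^2}e(ka)=(T\zeta)^{-1/2}\sum_{m\in\Z}e^{-\pi\omega(m-a)^2}.
\end{equation}
Let $G_n(t)=\sum_{l\le n}e^{\pi l\zeta}=e^{\pi n\zeta}/(1-e^{-\pi\zeta})$, so that $|G_n|\lesssim1/|\zeta|$. For $E\subset[-1,1]$ define
\[
X_E(n,\alpha)=\int_EG_n(t)\prod_{i=1}^d\theta(t,\alpha_i)\,dt,\qquad M(E)=\Big\|\sup_n|X_E(n,\cdot)|\Big\|_1 .
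\]
By orthogonality, $D_{\sqrt n}=\frac12T^{d/2}X_{[-1,1]}(n,\c/**/dot)$. Hence we need to show
\begin{equation}\label{goal}
M([-1,1])\la T^{-1/2+\delta_d}.
\end{equation}
From \eqref{theta}, $\|\theta(t,\cdot)\|_1\lesssim(T|\zeta|)^{1/2}$. The range $|t|\lesssim T^{-3/2}$ therefore contributes $\la T^{-d/4}\le T^{-1/2}$. We divide the rest into $O(\log T)$ dyadic sets
\[
I_N=\{N/T<|t|\le2N/T\},\qquad T^{-1/2}\le N\le T/2 .
\]
On $I_N$ we have $|T\zeta|\sim N$ and $\operatorname{Re}\omega\sim N^{-2}$. The function $u(t)=\operatorname{Im}\omega$ satisfies $|u^{(j)}|\sim(T/N)^{j+1}$ there for $j=0,1,2$.

Note that $\overline{\theta(t,a)}=\theta(-t,a)$. If $E=-E\subset I_N$ and $p$ is even, then expanding the power gives
\begin{equation}\label{moment}
\|X_E(n,\cdot)\|_p^p\lesssim\Big(\frac TN\Big)^p\int_{E^p}|K(\bt)|^d\,d\bt,
\qquad K(\bt)=\int_0^1\prod_{j=1}^p\theta(t_j,a)\,da .
\end{equation}

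We need four lemmas. The first is efficient for small $N$.

\begin{lem}\label{small}
We have $X_{I_N}(n,\alpha)=\sum_{m\in\Z^d}\Psi(|m-\alpha|^2)$, where, uniformly in $n$,
\[
|\Psi(s)|\lesssim T^{-1/2}N^{-(d+1)/2}e^{-cs/N^2}.
\]
In particular, $M(I_N)\lesssim T^{-1/2}N^{(d-1)/2}$.
\end{lem}

\begin{proof}
By \eqref{theta}, $\Psi(s)=\int_{I_N}G_n(t)(T\zeta)^{-d/2}e^{-\pi\omega s}dt$. The phase is $-\pi(nt+su(t))$. The supremum and total variation of the amplitude are $O(TN^{-1-d/2}e^{-cs/N^2})$. If $s\ge N^2/8$, the second derivative of the phase has size $\gtrsim T^3/N$. Otherwise its first derivative has size $\gtrsim T^2$ and is monotone on each half of $I_N$. In both cases van der Corput's lemma gains the factor $(N/T^3)^{1/2}$. The bound for $M(I_N)$ follows by integrating the majorant over $\R^d$.
\end{proof}

Next we attach to $t$ the unimodular lattice of vectors
\[
z_t(h,l)=\big(h/T,\ T(th-l)\big),\qquad(h,l)\in\Z^2 .
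\]
Let $1/y(t)$ be the length of a shortest nonzero vector $z_t(q,b)$, and write $q=q(t)$. Then $y(t)=y(-t)\ge1/2$ and $0<|q(t)|\lesssim T$.

\begin{lem}\label{cusp}
$|\theta(t,a)|\lesssim y(t)^{1/2}\exp\big(-c\,y(t)^2\|2q(t)a\|^2\big)$.
\end{lem}

\begin{proof}
Write the two summation variables as $k+h$ and $k$, and apply Poisson summation in $k$. This gives
\begin{equation}\label{weyl}
\theta(t,a+\xi)\overline{\theta(t,a)}=\frac1{\sqrt2}\sum_{h,l}(-1)^{hl}e\big(ha+\tfrac{h\xi}2\big)
e^{-\frac\pi2\left(h^2/T^2+T^2(th+\xi-l)^2\right)}.
\end{equation}
Take $\xi=0$. Complete $(q,b)$ to a basis of $\Z^2$ and write $(h,l)=m(q,b)+m'(q',b')$. Then $|z_t(h,l)|^2=(m+\gamma m')^2/y^2+m'^2y^2$ for some $\gamma\in\R$. For fixed $m'$, the factor $(-1)^{hl}e(ha)$ is a constant times $e(mx)$ with $x\in qa+\frac12\Z$. By Poisson summation, the sum over $m$ is $O(ye^{-2\pi y^2\|x\|^2}e^{-\pi m'^2y^2/2})$. Since $\|x\|\ge\|2qa\|/2$, summing over $m'$ completes the proof.
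\end{proof}

Given $Y=T^\eta$ with $\eta>0$, let $E_N=\{t\in I_N:y(t)\le Y\}$. Lemma \ref{cusp} gives $\|\theta(t,\cdot)\|_1\lesssim y(t)^{-1/2}$. Thus
\begin{equation}\label{high}
M(I_N\setminus E_N)\lesssim Y^{-d/2}.
\end{equation}
On $E_N$ we use the following inverse theorem.

\begin{lem}\label{inverse}
If $Y^{3p+1}\le N\le T/2$, then
\[
\big|\{\bt\in E_N^p:\ |K(\bt)|\ge Y^{-p/2}\}\big|\la Y^{6p^2+6p}\,(N/T^3)^{p/2}.
\]
\end{lem}

\begin{proof}
\emph{Labels.} For $t\in E_N$ the lattice has a basis $z_t(q,b),z_t(q',b')$ of vectors of length $O(Y)$. We arrange that $|q'|\le|q|$ and $qb'-q'b=1$, and call $(q,b,q',b')$ the label of $t$. In this proof $q$ need not equal $q(t)$. Since the determinant is $1$, we have $|q|\gtrsim T/Y$. Hence
\begin{equation}\label{label}
T/Y\lesssim|q|\lesssim TY,\qquad N/Y\lesssim|b|\lesssim NY,\qquad|t-b/q|\lesssim Y^2/T^2 .
\end{equation}
Also $|b|\lesssim|q|$ and $q'b\equiv-1\pmod q$. So either of the pairs $(q,b)$, $(q,q')$ determines the label up to $O(1)$ choices. There are $O(TNY^2)$ labels.

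\emph{A subspace of dimension at most $p$.} Suppose $|K(\bt)|\ge Y^{-p/2}$. From the labels of $t_1,\dots,t_p$ form the vectors
\[
v=(q_j,q_j')_{j\le p},\qquad v^*=(-q_j',q_j)_{j\le p}
\]
in $\Z^{2p}$. We have $|K|^2=\int_0^1\int_0^1\prod_j\theta(t_j,a+\xi)\overline{\theta(t_j,a)}\,da\,d\xi$. Insert \eqref{weyl}. Integration in $a$ forces $\sum h_j=0$, and integration in $\xi$ bounds each term by $O(1/T)$. After discarding the Gaussian tails, we find $\gtrsim TY^{-p}$ tuples $(h_j,l_j)_{j\le p}$ for each of which there is $\xi\in[0,1]$ with
\[
\sum_jh_j=0,\qquad|h_j|\le T^{1+\epsilon},\qquad|t_jh_j+\xi-l_j|\le T^{\epsilon-1}.
\]
Write $(h_j,l_j)=m_j(q_j,b_j)+m_j'(q_j',b_j')$. Then
\[
m_j=h_jb_j'-l_jq_j'=-\xi q_j'+O(T^\epsilon Y),\qquad
m_j'=l_jq_j-h_jb_j=\xi q_j+O(T^\epsilon Y).
\]
We thus have $\gtrsim TY^{-p}$ vectors $\mu=(m_j,m_j')_{j\le p}\in\Z^{2p}$ with $v\cdot\mu=0$, all within distance $O(T^\epsilon Y)$ of the segment $[-v^*,v^*]$.

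Let $W$ be their span, and let $\Delta=\operatorname{dist}(v^*,W)$. Then $\dim W\le2p-1$. A point of $W$ can be within $O(T^\epsilon Y)$ of $\xi v^*$ only if $|\xi|\Delta\la Y$. So (G1), applied in $W$, gives
\[
TY^{-p}\la\frac{Y^{2p-2}\big(TY\min(1,Y/\Delta)+Y\big)}{H(W)}.
\]
The last term in the numerator is negligible because $T\ge Y^{3p+1}$. Therefore
\begin{equation}\label{height}
H(W)\la Y^{3p-1},\qquad H(W)(1+\Delta)\la Y^{3p}.
\end{equation}
If $\dim W\ge p$, let $V=W^\perp$, which contains $v$. Otherwise let $V$ be the preimage of $W$ under the lattice isometry $v\mapsto v^*$. In both cases
\[
\dim V\le p,\qquad H(V)=H(W),\qquad\operatorname{dist}(v,V)\le\Delta .
\]

The projection of $\Z^{2p}$ to $V^\perp$ is generated by vectors of length at most $1$. By (G1) and (G2), the integer points within distance $\Delta$ of $V$ lie in $O((1+\Delta)^{2p}H(V))$ translates of $V$. Now sum over dyadic values of $H(V)$, using (G2) and \eqref{height}. It follows that $v$ lies in one of $\la Y^{6p^2+3p}$ affine subspaces $v_0+V$, from a list independent of $\bt$.

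\emph{Counting labels in an affine subspace.} Fix $v_0+V$. Let $V_j$ consist of the vectors of $V$ whose first $j-1$ pairs of coordinates vanish. Let $\pi_j$ be the projection to the $j$-th pair, and let $d_j=\dim\pi_j(V_j)$. Then $\sum d_j\le p$. Once the first $j-1$ labels are chosen, $(q_j,q_j')$ lies in a fixed translate of $\pi_j(V_j)$. So the $j$-th label has $O(1)$ choices if $d_j=0$ and $O(TNY^2)$ choices if $d_j=2$.

Suppose $d_j=1$, and drop the index from the label. Then $Aq+Bq'=n_0$ for fixed integers $A,B,n_0$, where $(-B,A)$ is a primitive vector spanning $\pi_j(V_j)$. The height $H(V)$ is the product of the covolumes of the successive quotients of the lattices $V_i\cap\Z^{2p}$. Each factor is at least the covolume of $\pi_i(V_i\cap\Z^{2p})$, which is at least $1$. Hence $|(A,B)|\le H(V)\la Y^{3p-1}$.

On the other hand, $(b,b')$ is primitive and $|b|\gtrsim Y^{3p}$ by \eqref{label}. So it is not parallel to $(-B,A)$, and
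\[
n_0b+B=(Ab+Bb')q\ne0 .
\]
For each of the $O(NY)$ values of $b$, the divisor bound leaves $\la1$ values of $q$. Thus there are $\la NY\le(TNY^2)^{1/2}$ choices when $d_j=1$.

Altogether $v_0+V$ accounts for $\la(TNY^2)^{p/2}$ tuples of labels. By \eqref{label}, each corresponds to a set of $\bt$ of measure $O((Y^2/T^2)^p)$. Multiplying by the number of affine subspaces proves the lemma.
\end{proof}

For smaller $N$ we use the second expression in \eqref{theta}. Fix a nonnegative $w\in C_c^\infty(\R)$ with $\sum_kw(a+k)=1$. For $m\in\Z^p$ let
\[
J(\bt,m)=\int w(a)\prod_{j=1}^pe^{-\pi\omega(t_j)(m_j-a)^2}da .
\]
For $\bm=(m^1,\dots,m^k)\in(\Z^p)^k$, let $\rho(\bm)$ be the dimension of the span of $m^1,\dots,m^k$ and $\mathbf 1=(1,\dots,1)$. The first estimate below is a form of Katznelson's count of matrices of given rank \cite{Ka}.

\begin{lem}\label{rank}
Let $N\ge1$, $k\ge2p+1$ and $1\le\rho\le p$. Then
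\begin{gather}
\sum_{\rho(\bm)=\rho}e^{-c|\bm|^2/N^2}\lesssim N^{k\rho},\label{r1}\\
\sum_{\rho(\bm)=\rho}\int_{I_N^p}\prod_{i=1}^k|J(\bt,m^i)|\,d\bt\lesssim N^{k\rho}(N/T)^{p+\rho}.\label{r2}
\end{gather}
\end{lem}

\begin{proof}
Let $L\ge1$. By (G1), there are $O((L^\rho/H(W))^k)$ tuples with entries at most $L$ and a given span $W$. Since $k>p$, (G2) gives $\sum_WH(W)^{-k}<\infty$. Summing over dyadic $L\ge N$ proves \eqref{r1}.

Let $\mathbf u=(u(t_j))_{j\le p}$ and $\sigma=\mathbf u\cdot\mathbf 1$. Up to a constant, the phase of $J(\bt,m)$ is $-\pi\sigma a^2+2\pi(\mathbf u\cdot m)a$. The amplitude and its derivatives are $O(e^{-c|m|^2/N^2})$. Use van der Corput's lemma if $|\mathbf u\cdot m|\lesssim\langle\sigma\rangle$, and integrate by parts otherwise. We get
\[
|J(\bt,m)|\lesssim e^{-c|m|^2/N^2}\langle\sigma\rangle^{-1/2}\big\langle\mathbf u\cdot m/\langle\sigma\rangle\big\rangle^{-2}.
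\]
We have $d\bt\sim(N/T)^{2p}d\mathbf u$ and $|\mathbf u|\lesssim T/N$. Take as new coordinates $\sigma$, a suitable $\rho-1$ of the forms $\mathbf u\cdot m^i$, and $p-\rho$ of the coordinates of $\mathbf u$. The determinant of this change of variables is a nonzero integer. So the integral in \eqref{r2} is
\[
\lesssim e^{-c|\bm|^2/N^2}(N/T)^{2p}(T/N)^{p-\rho}\int\langle\sigma\rangle^{\rho-1-k/2}d\sigma .
\]
The last integral converges since $k>2p$. Now \eqref{r2} follows from \eqref{r1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
We prove \eqref{goal} for each of the two exponents in $\delta_d$.

\smallskip
\noindent\emph{The exponent $\frac12-\frac1{128}$.} Let $p=4$ and $Y=T^{1/(14d+100)}$. Since $Y^{-d/2}\le T^{-1/128}$, it suffices to show $M(I_N)\la Y^{-d/2}$. For $N<Y^{13}$ this follows from Lemma \ref{small}. For $N\ge Y^{13}$, by \eqref{high} we only need to consider $E_N$.

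For real $\nu$ let
\[
Z(\nu,\alpha)=\int_{E_N}\frac{e^{-i\pi\nu t}}{1-e^{-\pi\zeta}}\prod_i\theta(t,\alpha_i)\,dt .
\]
Sobolev's inequality on intervals of length $T/N$ gives
\[
\sup_n|X_{E_N}(n,\alpha)|^4\lesssim\frac NT\int_0^{2T^2}\Big(|Z|^4+\big|\tfrac TN\partial_\nu Z\big|^4\Big)d\nu .
\]
Majorize the range of integration by $\chi(\nu/T^2)$, where $\chi\ge0$ is a Schwartz function and $\widehat\chi$ has compact support. Expanding as in \eqref{moment}, we obtain
\[
M(E_N)^4\lesssim T^5N^{-3}\int_{\bt\in E_N^4,\ |t_1+\dots+t_4|\lesssim T^{-2}}|K(\bt)|^d\,d\bt .
\]
The domain has measure $O(N^3T^{-5})$, so the part where $|K|<Y^{-2}$ contributes $O(Y^{-2d})$. On the rest $|K|\lesssim Y^2$ by Lemma \ref{cusp}. By Lemma \ref{inverse}, that part contributes $\la Y^{2d+120}/(TN)\le Y^{-2d}$.

\smallskip
\noindent\emph{The exponent $10/\sqrt d$.} We may assume $d\ge400$. Let $Y=T^{1/d}$, and let $p$ be the largest even integer with
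\[
(2p+1)(3p+1)\le d .
\]
For $N\le1$, Lemma \ref{small} gives $M(I_N)\lesssim T^{-1/2}$. By \eqref{high}, the same bound holds for $M(I_N\setminus E_N)$. Put $E=I_N$ if $1<N\le Y$, and $E=E_N$ if $N>Y$. We claim that, uniformly in $n$,
\begin{equation}\label{claim}
\|X_E(n,\cdot)\|_p\la T^{-1/2}Y^{6p+6}.
\end{equation}
There are at most $T^2$ values of $n$, so \eqref{claim} implies $M(E)\la T^{-1/2+2/p+(6p+6)/d}$. Since $\sqrt{d/6}-5/2<p\le\sqrt{d/6}$ and $d\ge400$, we have $2/p+(6p+6)/d<10/\sqrt d$. It remains to prove \eqref{claim}.

\smallskip
First let $1<N\le Y$. Expand the $p$-th power of the sum in Lemma \ref{small}, and integrate it over $\R^d$ against $\prod_iw(\alpha_i)$. The terms are indexed by $\bm\in(\Z^p)^d$. By the bound for $\Psi$ and \eqref{r1}, the terms with $\rho(\bm)\le p/2$ contribute
\[
\lesssim T^{-p/2}N^{-p(d+1)/2}N^{dp/2}\le T^{-p/2}.
\]
For $\rho(\bm)=\rho>p/2$ we insert the integral defining $\Psi$ and use \eqref{r2}. Since $N^d\le T$, these terms contribute
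\[
\lesssim(T/N)^pN^{-dp/2}N^{d\rho}(N/T)^{p+\rho}=(N^d/T)^{\rho-p/2}\,T^{-p/2}N^\rho\le T^{-p/2}Y^p .
\]
This proves \eqref{claim} for $N\le Y$.

\smallskip
Now let $N>Y$. Split $E_N$ into $O(\log T)$ symmetric sets $F$ on which $y\le y(t)<2y$, where $1/2\le y\le Y$. By \eqref{moment} it suffices to show
\begin{equation}\label{need}
\int_{F^p}|K|^d\,d\bt\la Y^{6p^2+6p}\,(NT^{-3/2})^p .
\end{equation}
Write $q_j=q(t_j)$. Call $S\subset\{1,\dots,p\}$ free if there is no nontrivial relation $\sum_{j\in S}\nu_jq_j=0$ with integers $|\nu_j|\le T^\epsilon Y$. Let $r=r(\bt)$ be the largest size of a free set. We use Lemma \ref{cusp} for every factor of $K$. For $j$ in a largest free set we also use the majorant
\[
e^{-cy^2\|x\|^2}\le\sum_{l\in\Z}e^{-cy^2(x-l)^2}=Cy^{-1}\sum_{\nu\in\Z}e^{-c'\nu^2/y^2}e(\nu x),\qquad x=2q_ja .
\]
Only the zero frequency and a negligible tail survive the integration in $a$. Hence
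\begin{equation}\label{Kr}
|K(\bt)|\lesssim y^{p/2-r}.
\end{equation}

Each $q_j$ outside a largest free set is determined by a relation with that set. So there are $\la T^rY^{p^2}$ tuples $(q_j)$ with a given $r$. Moreover, the set of $t\in I_N$ with a given $q(t)=q$ has measure $O(N/T^2)$. Indeed, $|t-b/q|\lesssim1/(T|q|)$. Also $b\ne0$, because $|z_t(q,0)|\ge N$, so $b$ takes $O(N|q|/T)$ values. Since $y^d\le T$, the tuples with a given $r\le p/2$ contribute to \eqref{need}
\[
\la Y^{p^2}(N/T^2)^p\,T^ry^{d(p/2-r)}\le Y^{p^2}(NT^{-3/2})^p .
\]
If $r>p/2$, then $|K|\lesssim1$ by \eqref{Kr}. So it remains to prove \eqref{need} with $|K|$ replaced by $\min(1,|K|)$.

Suppose $N\ge Y^{3p+1}$. The set where $|K|<Y^{-p/2}$ contributes $O(T^{-p/2}(N/T)^p)$. Lemma \ref{inverse} bounds the measure of its complement. Both bounds are admissible in \eqref{need}.

Finally, suppose $Y<N<Y^{3p+1}$. Let $k=\lfloor\log T/\log N\rfloor$. Then $2p+1\le k\le d$ and $1<N^{k+1}/T\le N$. By \eqref{theta}, $|K(\bt)|\lesssim N^{-p/2}\sum_m|J(\bt,m)|$. Thus \eqref{r2} gives
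\[
\int_{F^p}\min(1,|K|)^d\le\int_{I_N^p}|K|^k
\lesssim\Big(\frac NT\Big)^{3p/2}\sum_{\rho=1}^p\Big(\frac{N^{k+1}}T\Big)^{\rho-p/2}
\lesssim N^p(NT^{-3/2})^p .
\]
Since $N^p\le Y^{3p^2+p}$, this proves \eqref{need} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Let $U(x)=(a^2-|x|^2)_+^\beta$. Then $\widehat U(\xi)=\phi(|\xi|)$, where $\phi(r)=Cr^{-d/2-\beta}J_{d/2+\beta}(2\pi ar)$ and $J_\nu$ is the Bessel function. For $r\ge1$ we can write $\phi(r)=\sum_\pm e(\pm ar)\phi_\pm(r)$ with symbols $\phi_\pm$ of order $-\frac{d+1}2-\beta$. Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put
\[
u_R(x)=\sum_k\chi(|k|-R)\phi(|k|)e(k\cdot x).
\]
By partial summation and Theorem \ref{main}, for almost every $x$,
\[
|u_R(x)-S_Ru_{\beta,a}(x)|\lesssim R^{-\frac{d+1}2-\beta}\sup_{r\le R+1}|D_r(x)|\to0 .
\]
By Poisson summation, $u_R(x)=\sum_mU_R(x+m)$, where $\widehat{U_R}(\xi)=\chi(|\xi|-R)\widehat U(\xi)$. Assume that $|x+m|\notin\{0,a\}$ for every $m$, and write $z=x+m$. In polar coordinates, $(U-U_R)(z)$ is a sum of four oscillatory integrals
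\[
\int(1-\chi(r-R))\,b(r,z)\,e\big((\pm a\pm|z|)r\big)\,dr .
\]
Here $b$ is a symbol of order $-1-\beta$ in $r$, uniformly in $m$. Integrating by parts $d+1$ times gives the bound $O_x(R^{-1-\beta}\langle m\rangle^{-d-1})$. Summing over $m$, we see that $u_R(x)\to u_{\beta,a}(x)$.
\end{proof}

\appendix
\section{}

We now construct the body in Theorem \ref{body}. The radius is chosen as a function of $\alpha$ so that a product of Gauss sums is large. Gauss sums and Dirichlet's theorem are combined in a similar way in lower bounds for the Schr\"odinger maximal function \cite{B}.

\begin{proof}[Proof of Theorem \ref{body}]
Write $x=(x',x_d)$. Let $\Omega$ be obtained by rounding off the edge of $\{x_d\le1-|x'|^2\}\cap\{|x|\le3\}$, keeping the curvature positive and changing nothing in $\{|x|\le2\}$. By monotonicity it suffices to take $T=N^d$, with $N$ a large integer, and to use $R\in[T,1.1T]$.

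Let $\varphi_1\ge0$ be smooth, with $\varphi_1(0)>0$ and support in $|x|\le2^{-d}/10$. Let $\varphi_2\in C_c^\infty(\frac12,\frac32)$ equal $1$ on $[0.8,1.2]$. Put $\varphi(x)=\varphi_2(x_d)\prod_{i<d}\varphi_1(x_i)$ and
\[
g_R(\alpha)=\sum_{k\in R\Omega}\varphi(k/T)e(k\cdot\alpha).
\]
This is the convolution of $D_R^\Omega$ with a kernel of bounded $L^1$ norm which is independent of $R$. So it suffices to bound $\|\sup_R|g_R|\|_1$ from below.

By Dirichlet's theorem, for each $\alpha'\in[0,1]^{d-1}$ there is an integer $1\le u\le N^{d-1}$ with $\|2u\alpha_i\|\le1/N$ for all $i<d$. The set of $\alpha'$ admitting such a $u\le2^{-d}N^{d-1}$ has measure at most $1/2$. Fix $\alpha'$ outside this set, so that $u\sim N^{d-1}$. For $a=\alpha_d\in[\frac14,\frac34]$ choose
\[
R(a)=4u(j_0+a),\qquad j_0=\lceil T/(4u)\rceil\sim N .
\]
For fixed $k'$ let $z=z(a)=R(a)-|k'|^2/R(a)$. Repeated summation by parts gives, for every $A$,
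\[
\sum_{k_d\le z}\varphi_2(k_d/T)e(k_da)=\frac{e(a(\lfloor z\rfloor+1))}{e(a)-1}+O(T^{-A})
=\sum_{j\in\Z}\frac{e((a+j)z)}{2\pi i(a+j)}+O(T^{-A}).
\]
The last series is a Fourier expansion in $z$, and its symmetric partial sums converge boundedly for $z\notin\Z$. We have
\[
(a+j)z-4u(a+j_0)^2=(j-j_0)z(a)-|k'|^2/(4u).
\]
Moreover $z'(a)\sim u$, and the higher derivatives of $z$ are $O(u)$. Let $\psi\ge0$ be a nonzero smooth function supported in $[\frac14,\frac34]$. After integration against $\psi(a)e(-4u(a+j_0)^2)$, the terms with $j\ne j_0$ are $O((u|j-j_0|)^{-A})$. Therefore
\begin{equation}\label{low}
\int_0^1\sup_R|g_R(\alpha',a)|\,da\gtrsim\frac1N\prod_{i<d}\Big|\sum_k\varphi_1(k/T)e\Big(k\alpha_i-\frac{k^2}{4u}\Big)\Big|-O(1).
\end{equation}
By Poisson summation and stationary phase, the $i$-th factor equals
\[
\sqrt{2u}\,\Big|\sum_m\varphi_1\Big(\frac{2u(\alpha_i-m)}T\Big)e(-2u\alpha_im)\Big|+O(1).
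\]
Here $|m|\le N/20+1$, so all the exponentials have real part at least $1/2$. Each factor is thus $\gtrsim u^{1/2}N\sim(TN)^{1/2}$. The right-hand side of \eqref{low} is $\gtrsim T^{(d-1)/2}N^{(d-3)/2}=T^{d/2-3/(2d)}$. Integrating in $\alpha'$ completes the proof.
\end{proof}

We finally justify the remark in Section 1.1. Suppose that the partial sums over $R\Omega$ converged almost everywhere on $H^a_p(\T^d)$ whenever $1<p\le2$ and $a>(d-1)(\frac1p-\frac12)$. By Stein's maximal theorem \cite{St}, their maximal operator $S_*$ would map $H^a_p$ into $L^{p,\infty}\subset L^1$.

Fix $\frac{d-1}2<s<\frac d2-\frac3{2d}$. Let $\widehat f(k)=|k|_\Omega^{-s}$ for $k\ne0$ and $\widehat f(0)=0$, where $|\cdot|_\Omega$ is the gauge of $\Omega$. Then $f\in H^a_p$ for some admissible $a$ when $p$ is near $1$. Partial summation gives $\sup_{R\le T}|D^\Omega_R|\lesssim1+T^sS_*f$, which contradicts Theorem \ref{body}.

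\end{document}
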